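\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Wh}{Wh}

\title[Self-Covering and an Index]{Self-Covering, Finiteness, and an Index of Automorphisms}
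\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space that is homotopy equivalent to one of its nontrivial covers is said to be self-covering. Qin and Su proved that a finitely dominated self-covering complex with abelian fundamental group has a finitely dominated $\Z^{n}$-cover for some $n>0$, and deduced fibering theorems for closed manifolds. The core of their work is a finiteness theorem for modules over Laurent polynomial rings. We prove that theorem in full generality in about a page. Its algebraic geometry and valuation theory are replaced by one integer-valued homomorphism on the automorphism group of the module, defined by a length.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_introduction}
We call a connected space self-covering when it has the homotopy type of one of its nontrivial connected covers. The basic example is the torus $\T^{n}$: an integer matrix $A$ with $|\det A|>1$ defines a nontrivial covering $A_{\T}\colon \T^{n}\to\T^{n}$. Products with a torus give further examples, and one may ask whether every self-covering with abelian fundamental group is pulled back from a torus.

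Qin, Su and Wang \cite{QSW} studied this problem for the circle, and Qin and Su \cite{QS} for all tori. The fibering results of \cite{QS} rest on one main theorem, Theorem \ref{thm_homotopy_finite} below, which in turn comes from a statement about modules, Theorem \ref{thm_finite_module}. The proof of the latter fills three sections of \cite{QS} and also uses the main algebraic result of \cite{QSW}.

The purpose of this paper is to give a short and elementary proof. All the lettered statements are due to Qin and Su. Our contribution is the argument of Section \ref{sec_algebra}. The passage from algebra to topology follows theirs, and we include it so that no result of \cite{QS} or \cite{QSW} is assumed.

\subsection{CW Complexes}
Throughout, $X$ is a connected CW complex, $q\colon X'\to X$ is a nontrivial connected covering, and $h\colon X\to X'$ is a homotopy equivalence. After a homotopy, we may take these maps to preserve base points. Put
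\[
\pi=\pi_{1}(X),\qquad \varphi=(qh)_{\#}\colon\pi\to\pi,\qquad G=\bigcap_{k=1}^{\infty}\varphi^{k}(\pi).
\]
Thus $\varphi$ is injective and not surjective. We write $\overline{X}$ for the cover of $X$ belonging to $G$. A complex has \emph{finite type} if each of its skeleta is finite, and a space is \emph{finitely dominated} if it is a homotopy retract of a finite complex.

\begin{bigthm}[{\cite[\S1.1]{QS}}]\label{thm_homotopy_finite}
Assume that $\pi$ is finitely generated and abelian.
\begin{enumerate}
\item The covering $q$ is finite, and $\pi/G\cong\Z^{n}$ with $n>0$.
\item If $X$ has the homotopy type of a complex of finite type, then so does $\overline{X}$. If $X$ is finitely dominated, then so is $\overline{X}$.
\end{enumerate}
\end{bigthm}

We also obtain the homological version, in which $\pi$ may be nonabelian (Theorem \ref{thm_homology_finite}), and with it the following fact about groups.

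\begin{bigcor}[{\cite[\S1.1]{QS}}]\label{cor_group}
Let $\varphi$ be an injective, non-surjective endomorphism of a finitely generated group $\pi$. Assume that $G=\bigcap_{k}\varphi^{k}(\pi)$ contains $[\pi,\pi]$. Then $\varphi(\pi)$ has finite index, $\pi/G\cong\Z^{n}$ with $n>0$, and $G/[G,G]$ is finitely generated.
\end{bigcor}

\subsection{Poincar\'e Duality Spaces and Manifolds}
Once Theorem \ref{thm_homotopy_finite} is known, general fibering theorems apply. By a Poincar\'e space we mean one that satisfies Poincar\'e duality for all local coefficients.

\begin{bigthm}[{\cite[\S1.2]{QS}}]\label{thm_Poincare}
Let $X$ be a finitely dominated Poincar\'e space of formal dimension $d$, with $\pi$ abelian. Let $p\colon X\to\T^{n}$ induce the projection $\pi\to\pi/G\cong\Z^{n}$, and let $A$ be the endomorphism of $\Z^{n}$ induced by $\varphi$. Then the homotopy fiber of $p$ is $\overline{X}$, and it is a finitely dominated Poincar\'e space of formal dimension $d-n$. Moreover $\det A\neq0$, $\bigcap_{k}\im A^{k}=0$, and
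\begin{equation}\label{eqn_square}
\xymatrix{
X \ar[d]_{p} \ar[r]^{qh} & X \ar[d]^{p} \\
\T^{n} \ar[r]^{A_{\T}} & \T^{n}}
\end{equation}
is a homotopy pullback.
\end{bigthm}

Below, CAT is one of DIFF, PL and TOP.

\begin{bigthm}[{\cite[\S1.4]{QS}}]\label{thm_fibering}
In Theorem \ref{thm_Poincare}, let $X$ be a closed $\mathrm{CAT}$ $m$-manifold with $\pi$ free abelian.
\begin{enumerate}
\item If $m\geq6$, every epimorphism $\theta\colon\pi\to\Z$ that kills $G$ is induced by a $\mathrm{CAT}$ bundle projection $X\to S^{1}$. In particular, $X$ fibers over the circle with connected fiber.
\item The space $\overline{X}$ has the homotopy type of a finite complex. If $m\neq4$, then $p$ is homotopic to an approximate fibration.
\item If $m-n\geq5$, then $p$ is homotopic to a $\mathrm{TOP}$ block bundle projection.
\end{enumerate}
\end{bigthm}

\begin{remark}
In \cite[\S8]{QS}, the block bundle in (3) is improved to a stable bundle or a bundle under further hypotheses. Those steps concern arbitrary block bundles and make no use of self-covering. We do not repeat them.
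\end{remark}

\subsection{Algebraic Foundation}
Let $R$ be a commutative Noetherian ring and let $S=R[t_{1}^{\pm1},\dots,t_{n}^{\pm1}]$. For $v\in\Z^{n}$ write $t^{v}=t_{1}^{v_{1}}\cdots t_{n}^{v_{n}}$, and let $e_{1},\dots,e_{n}$ be the standard basis of $\Z^{n}$. A module is called \emph{finite} if it is finitely generated.

\begin{assumption}\label{asm}
The matrix $A\in\mathrm{End}(\Z^{n})$ satisfies $\bigcap_{k\geq1}\im A^{k}=0$. The ring endomorphism $\phi$ of $S$ restricts to an automorphism of $R$, and $\phi(t_{j})=g_{j}t^{Ae_{j}}$ with $g_{j}\in R^{\times}$ for each $j$.
\end{assumption}

\begin{bigthm}[{\cite[\S1.6]{QS}}]\label{thm_finite_module}
Under Assumption \ref{asm}, let $\M$ be a finite $S$-module that admits an additive bijection $\eta\colon\M\to\M$ with $\eta(sx)=\phi(s)\eta(x)$ for all $s\in S$ and $x\in\M$. Then $\M$ is finite over $R$.
\end{bigthm}

\begin{remark}
Qin and Su also assume that $\phi$ is injective and that $\det A\ne0$. We need neither condition.
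\end{remark}

The proof in \cite[\S\S2--4]{QS}, the only earlier one we know, uses \cite[Theorem~G]{QSW} to split the problem in two. One part shows that certain vector spaces over residue fields of $R$ are finite dimensional. It depends on a degree estimate for invariant subvarieties of algebraic tori, due to B.~Wang, which uses normalization, Zariski's Main Theorem and Rosenlicht's theorem on units. The other part shows that the eigenvalues of the $t_{j}^{\pm1}$ on these spaces are integral, using the Mori--Nagata theorem.

We do not split the problem. If $\M$ is not finite over $R$, we construct a homomorphism $\nu\colon\Aut_{S}(\M)\to\Z$ that kills $R^{\times}$ but not all of the $t_{j}$. The conjugates $\eta^{-k}t^{v}\eta^{k}$ are again $S$-linear, so $\nu$ can be evaluated on them. It follows that $v\mapsto\nu(t^{v})$ factors through every power of $A$, which is impossible. The only tools are the Hilbert basis theorem, Nakayama's lemma, lengths of localized modules, and the similarity of a matrix to its transpose.

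Several ingredients have earlier sources. The closest is a theorem of Mundet i Riera \cite[Theorem~6.1 and Corollary~6.3]{Mundet}: a finite module over $\Z[t_{1}^{\pm1},\dots,t_{n}^{\pm1}]$ is finite over $\Z$ if each variable has roots of arbitrarily large order among the module automorphisms. He reduces to one variable over a Noetherian ring and counts lengths at a minimal prime, and we use both devices. His theorem does not apply directly here, because a general $A$ supplies no such roots (Remark \ref{rmk_roots}). Measuring an automorphism by how far it moves a lattice is classical; compare \cite{Tate} and \cite[Appendix~A]{Fulton}. The final divisibility argument is the one applied to discrete valuations in \cite[\S2]{QSW} and \cite[\S3]{QS}. The new step is to run it with an index defined on all of $\Aut_{S}(\M)$ and the conjugates $\eta^{-k}t^{v}\eta^{k}$. This makes any preliminary finiteness over fields unnecessary.

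\subsection{Outline}
Section \ref{sec_algebra} proves Theorem \ref{thm_finite_module}. Section \ref{sec_CW} deduces Theorem \ref{thm_homotopy_finite} and Corollary \ref{cor_group}, and Section \ref{sec_fibering} deduces Theorems \ref{thm_Poincare} and \ref{thm_fibering}. Section \ref{sec_question} raises a question.

\section{Algebraic Finiteness}\label{sec_algebra}
This section contains the whole proof of Theorem \ref{thm_finite_module}. We begin with the index. A unit of a ring and the automorphism by which it acts on a module are denoted by the same symbol.

\begin{proposition}\label{prop_index}
Let $B$ be a commutative Noetherian ring, and let $\M$ be a finite $B[t^{\pm1}]$-module that is not finite over $B$. Then there is a homomorphism
\[
\nu\colon\Aut_{B[t^{\pm1}]}(\M)\to\Z
\]
with $\nu(B^{\times})=0$ and $\nu(t)\neq0$.
\end{proposition}

\begin{proof}
First, $\M$ is not finite over both $B[t]$ and $B[t^{-1}]$. Suppose it were. Since $t^{-1}\M=\M$, Nakayama's lemma \cite[Corollary~2.5]{AM} gives an element of $1+t^{-1}B[t^{-1}]$ that kills $\M$. Multiplying by a power of $t$, we get a monic $f\in B[t]$ that kills $\M$. Then $\M$ is finite over $B[t]/(f)$, hence over $B$, a contradiction. After exchanging $t$ and $t^{-1}$ if necessary, we may assume that $\M$ is not finite over $B[t]$.

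Let $L$ be the $B[t]$-span of a finite set of generators of $\M$. Then $\M=\bigcup_{k\geq0}t^{-k}L$ and $\M\neq L$, so $L/tL$ is a nonzero finite $B$-module. Choose a prime $P$ of $B$ that is minimal over its annihilator. For a $B$-module $N$, let $\ell(N)\leq\infty$ be the length of $N_{P}$ over $B_{P}$. The function $\ell$ is additive on short exact sequences, and $0<\ell(L/tL)<\infty$ by the choice of $P$.

Put $\Gamma=\Aut_{B[t^{\pm1}]}(\M)$ and $\Gamma_{+}=\{g\in\Gamma\mid gL\subseteq L\}$. Define
\[
\nu(g)=\ell(L/gL)\qquad(g\in\Gamma_{+}).
\]
For $g,g'\in\Gamma_{+}$ we have $L\supseteq gL\supseteq gg'L$ and $gL/gg'L\cong L/g'L$. Hence
\begin{equation}\label{eqn_additive}
\nu(gg')=\nu(g)+\nu(g').
\end{equation}
For any $g\in\Gamma$, the $B[t]$-module $gL$ is finite, so $t^{k}g\in\Gamma_{+}$ for all large $k$. In particular, if $g\in\Gamma_{+}$ and $k$ is large, then $\nu(g)+\nu(t^{k}g^{-1})=k\nu(t)$, so $\nu(g)$ is finite.

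Now extend $\nu$ to $\Gamma$ by setting $\nu(g)=\nu(t^{k}g)-k\nu(t)$ for large $k$. By \eqref{eqn_additive} this does not depend on $k$, and it is a homomorphism because $t$ is central in $\Gamma$. We have seen that $\nu(t)>0$. If $u\in B^{\times}$, then $uL=L$ and so $\nu(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_finite_module}]
Suppose that $\M$ is not finite over $R$. Put $R_{i}=R[t_{1}^{\pm1},\dots,t_{i}^{\pm1}]$, and take the least $i\geq1$ such that $\M$ is finite over $R_{i}$. Apply Proposition \ref{prop_index} with $B=R_{i-1}$ and $t=t_{i}$, and restrict to $S$-linear automorphisms. We obtain a homomorphism
\[
\nu\colon\Aut_{S}(\M)\to\Z,\qquad\nu(R^{\times})=0,\qquad\nu(t_{i})\neq0.
\]

If $g\in\Aut_{S}(\M)$, then $\eta^{-1}g\eta$ is also $S$-linear, since
\[
\eta^{-1}g\eta(sx)=\eta^{-1}\bigl(\phi(s)\,g\eta(x)\bigr)=s\,\eta^{-1}g\eta(x).
\]
So for each $k\geq0$ the map $v\mapsto\nu(\eta^{-k}t^{v}\eta^{k})$ is a homomorphism $\Z^{n}\to\Z$. Write it as $v\mapsto w_{k}\cdot v$ with $w_{k}\in\Z^{n}$. Note that $w_{0}\cdot e_{i}=\nu(t_{i})\neq0$.

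Given $k$ and $v$, Assumption \ref{asm} provides $u\in R^{\times}$ with $t^{A^{k}v}=\phi^{k}(ut^{v})$. Therefore $\eta^{-k}t^{A^{k}v}\eta^{k}=ut^{v}$ on $\M$. Applying $\nu$ gives $w_{k}\cdot A^{k}v=w_{0}\cdot v$ for all $v$, that is,
\[
w_{0}=(A^{T})^{k}w_{k}.
\]
A rational matrix is similar over $\mathbb{Q}$ to its transpose. Clearing denominators, we find a nonsingular integer matrix $C$ with $CA^{T}=AC$. Then $Cw_{0}=A^{k}Cw_{k}\in\im A^{k}$ for every $k$. Hence $Cw_{0}=0$, and so $w_{0}=0$. This is a contradiction.
\end{proof}

\begin{remark}
Two examples show what $\nu$ measures. If $B$ is a field and $\M=B[t^{\pm1}]^{r}$, then $\nu(g)$ is the order of $\det g$ at $t=0$. If $B=\Z$ and $t$ acts on $\M=\Z[\frac12]$ as $2$, then $\nu$ is the $2$-adic valuation. So a single construction detects both infinite rank and a non-integral eigenvalue, the two obstacles that \cite{QS} removes separately.
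\end{remark}

\begin{remark}\label{rmk_roots}
If $\phi(t_{j})=t_{j}^{d}$ for all $j$, then $\eta^{-k}t_{j}\eta^{k}$ is a $d^{k}$-th root of $t_{j}$, which is the situation of \cite{Mundet}. In general, for $\det A\neq0$, the conjugates only extend the action of $\Z^{n}$ to $\bigcup_{k}A^{-k}\Z^{n}$, up to units of $R$. When $A$ is multiplication by $2+\sqrt{-1}$ on the Gaussian integers, no nonzero element of this group is divisible by infinitely many integers. This is why we work with a homomorphism instead of with roots.
\end{remark}

\section{CW Complexes}\label{sec_CW}
We now deduce Theorem \ref{thm_homotopy_finite} and Corollary \ref{cor_group}, along the lines of \cite[\S5]{QS}.

\begin{lemma}\label{lem_group}
Let $\pi$, $\varphi$ and $G$ be as in Corollary \ref{cor_group}. Then $\varphi(G)=G$ and $\pi/G\cong\Z^{n}$ with $n>0$. The induced endomorphism $A$ of $\Z^{n}$ satisfies $\det A\neq0$ and $\bigcap_{k}\im A^{k}=0$, and $[\pi:\varphi(\pi)]=|\det A|$.
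\end{lemma}

\begin{proof}
As $\varphi$ is injective, $\varphi(G)=\bigcap_{k}\varphi^{k+1}(\pi)=G$, and then $\varphi^{-1}(G)=G$. So $\varphi$ induces an injective endomorphism $A$ of the finitely generated abelian group $\pi/G$. Since $\im A^{k}=\varphi^{k}(\pi)/G$, these images have trivial intersection. The torsion subgroup of $\pi/G$ is finite, so $A$ maps it onto itself. It therefore lies in every $\im A^{k}$ and is trivial. Thus $\pi/G\cong\Z^{n}$ and $\det A\neq 0$. Finally $|\det A|=[\pi/G:\im A]=[\pi:\varphi(\pi)]>1$, so $n>0$.
\end{proof}

In the next theorem we require of $h\colon X\to X'$ only that it induce an isomorphism of fundamental groups. The symbols $\pi$, $\varphi$ and $G$ keep their meaning.

\begin{theorem}[{\cite[Theorem~5.1]{QS}}]\label{thm_homology_finite}
Let $\pi$ be finitely generated, and let $G_{0}$ be a subgroup with $[\pi,\pi]\leq G_{0}\leq G$ and $\varphi(G_{0})=G_{0}$. Let $Y$ be the cover of $X$ belonging to $G_{0}$, and let $\Lambda$ be a commutative Noetherian ring. If $X$ has finitely many $m$-cells and $h$ is $(m+1)$-connected, then $H_{m}(Y;\Lambda)$ is finite over $R=\Lambda[G/G_{0}]$.
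\end{theorem}

\begin{proof}
The deck group $\pi/G_{0}$ of $Y$ is finitely generated and abelian. By Lemma \ref{lem_group} it splits as $G/G_{0}\times\Z^{n}$. Hence $R$ is Noetherian, and
\[
S:=\Lambda[\pi/G_{0}]=R[t_{1}^{\pm1},\dots,t_{n}^{\pm1}].
\]
The map $\varphi$ induces an automorphism of $G/G_{0}$, and it sends $t_{j}$ to $g_{j}t^{Ae_{j}}$ for some $g_{j}\in G/G_{0}$. So the induced endomorphism $\phi$ of $S$ satisfies Assumption \ref{asm}. The cellular $m$-chains of $Y$ form a finite module over the Noetherian ring $S$, and hence so does $\M=H_{m}(Y;\Lambda)$.

Because $\varphi(G_{0})=G_{0}$, the space $Y$ is also the cover of $X'$ belonging to $h_{\#}(G_{0})$. Thus $h$ lifts to an $(m+1)$-connected map $\bar h\colon Y\to Y$, and $\bar h(\gamma y)=\varphi(\gamma)\bar h(y)$ for each deck transformation $\gamma$. Then $\eta=\bar h_{*}$ is a bijection of $\M$ with $\eta(sx)=\phi(s)\eta(x)$, and Theorem \ref{thm_finite_module} applies.
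\end{proof}

We use the following results of Wall \cite[Theorems~A, B, E and F]{Wall} about a connected CW complex $Z$ with universal cover $\widetilde{Z}$.
\begin{enumerate}
\item[(W1)] Suppose $\pi_{1}(Z)$ is finitely presented and $\Z[\pi_{1}(Z)]$ is Noetherian. If every $H_{m}(\widetilde{Z};\Z)$ is finite over $\Z[\pi_{1}(Z)]$, then $Z$ is homotopy equivalent to a complex of finite type.
\item[(W2)] $Z$ is finitely dominated if and only if it is homotopy equivalent both to a complex of finite type and to a finite dimensional complex.
\item[(W3)] If $Z$ is finitely dominated and $\widetilde{K}_{0}(\Z[\pi_{1}(Z)])=0$, then $Z$ is homotopy equivalent to a finite complex.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_homotopy_finite}]
(1). This is contained in Lemma \ref{lem_group}.

(2). We prove the assertion for the cover $X_{H}$ belonging to any subgroup $H$ with $G\leq H\leq\pi$. The case $H=G$ is the theorem.

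For the first claim we may assume that $X$ itself has finite type. Theorem \ref{thm_homology_finite}, with $G_{0}$ trivial and $\Lambda=\Z$, shows that every $H_{m}(\widetilde{X};\Z)$ is finite over $\Z[G]$, and hence over $\Z[H]$. Since $H$ is finitely generated and abelian, (W1) applies to $X_{H}$.

The second claim follows from the first and (W2), because a cover of a finite dimensional complex is finite dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_group}]
By Lemma \ref{lem_group}, only the last assertion remains. Let $X$ be a $K(\pi,1)$ with finitely many $1$-cells. Let $X'$ be the cover belonging to $\varphi(\pi)$, and let $h\colon X\to X'$ be a homotopy equivalence inducing $\varphi$. Apply Theorem \ref{thm_homology_finite} with $G_{0}=G$, $\Lambda=\Z$ and $m=1$. It shows that $H_{1}(\overline{X};\Z)=G/[G,G]$ is finite over $\Z$.
\end{proof}

\section{Poincar\'e Duality Spaces and Manifolds: Fibering}\label{sec_fibering}
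What remains is to feed Theorem \ref{thm_homotopy_finite} into known results, much as in \cite[\S\S6, 8]{QS}. We state these in the special cases that we need. An approximate fibration is a map along which homotopies lift with arbitrarily small error in the base. A block bundle is a map for which the preimages of the simplices of a triangulation of the base are products with a fixed fiber, compatibly with faces. In (F3)--(F5), $M$ is a closed connected manifold.
\begin{enumerate}
\item[(F1)] In a fibration of connected finitely dominated spaces, the total space is Poincar\'e if and only if the base and the fiber are, and then formal dimensions add (\cite{Gottlieb}, \cite[Theorem~G]{KQS}).
\item[(F2)] $\Wh(\Z^{r})=0$ and $\widetilde{K}_{0}(\Z[\Z^{r}])=0$ for all $r\geq0$ (\cite{BHS}).
\item[(F3)] Let $M$ be CAT with $\dim M\geq6$ and $\Wh(\pi_{1}(M))=0$. An epimorphism $\pi_{1}(M)\to\Z$ whose infinite cyclic cover is finitely dominated is induced by a CAT bundle projection $M\to S^{1}$ (\cite{Farrell}, \cite{Siebenmann}, with \cite[Essay~III]{KS} for TOP).
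\item[(F4)] Let $\dim M\neq4$ and $\Wh(\pi_{1}(M))=0$. If $M\to\T^{n}$ is surjective on fundamental groups and its homotopy fiber is homotopy equivalent to a finite complex, then it is homotopic to an approximate fibration (\cite[Theorem~1.4]{FLS}).
\item[(F5)] Let $M\to\T^{n}$ be an approximate fibration with $\dim M-n\geq5$. Suppose its homotopy fiber $F$ is homotopy equivalent to a connected finite complex, and $\Wh(\pi_{1}(F)\times\Z^{k})=0$ for all $k\geq0$. Then the map is homotopic to a TOP block bundle projection, for some PL triangulation of $\T^{n}$ (\cite[Theorem~3.3.2]{Quinn}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_Poincare}]
Since $X$ is finitely dominated, $\pi$ is finitely generated, and Lemma \ref{lem_group} gives the claims about $A$. The homotopy fiber of $p$ is the pullback of the universal cover of $\T^{n}$, which is $\overline{X}$. It is finitely dominated by Theorem \ref{thm_homotopy_finite}, so by (F1) it is a Poincar\'e space of formal dimension $d-n$.

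The maps $pqh$ and $A_{\T}p$ agree on fundamental groups. As $\T^{n}$ is aspherical, they are homotopic relative to the base point. Since $A_{\T}$ is a covering, the homotopy pullback of $A_{\T}$ and $p$ is their ordinary pullback. This is the connected cover of $X$ belonging to $p_{\#}^{-1}(\im A)=\varphi(\pi)$, namely $q\colon X'\to X$. The comparison map $X\to X'$ of \eqref{eqn_square} is the based lift of $qh$. So it is the homotopy equivalence $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fibering}]
All subgroups of $\pi$ are free abelian of finite rank. By (F2), every Whitehead group and reduced projective class group that occurs is therefore zero.

(1). The proof of Theorem \ref{thm_homotopy_finite}, with $H=\ker\theta$, shows that the infinite cyclic cover is finitely dominated. Now apply (F3). Some $\theta$ exists because $n>0$, and the fiber is connected because $\theta$ is onto.

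(2). Apply (W3) to $\overline{X}$, and then (F4) to $p$.

(3). Here $m\geq6$, so (2) applies. Now use (F5).
\end{proof}

\section{Further Questions}\label{sec_question}
Qin and Su show by example that Theorem \ref{thm_homotopy_finite} fails for general fundamental groups. They ask whether its part (2) holds when $q$ is finite and $G$ is finitely presented and normal \cite[\S\S10--11]{QS}. Our proof does not answer this, since both the length $\ell$ and the criterion (W1) need a Noetherian ring. It does suggest what to look for.

\begin{question}
Let $X$ be a finite complex with $G$ finitely presented and normal, and with $\pi/G\cong\Z$. When $\Z[G]$ is not Noetherian, can a failure of $\overline{X}$ to be finitely dominated still be detected by an integer-valued index like $\nu$?
\end{question}

\end{document}
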